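\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\partial_+}
\newcommand{\pn}{\partial_-}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\tb}{\widetilde\beta}

\begin{document}

\title[A short proof of the optimal density lower bound]
{A short proof of the optimal density lower bound for nonisentropic gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
G. Chen showed that the density of a classical solution of the one-dimensional
nonisentropic Euler equations decays no faster than $1/(1+t)$. We give a simpler
proof. Once the specific volume is divided by a suitable function of the entropy,
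the Riccati equations for its two characteristic derivatives factor, and the
required gradient bound follows from their signs.
\end{abstract}

\maketitle

2010 \textit{Mathematics Subject Classification:} 76N15, 35L65, 35L67.

\section{Introduction}

Written in the Lagrangian mass coordinate $x\in\R$, the Euler equations for a
$C^1$ flow of a polytropic ideal gas are
\begin{equation}\label{euler}
\tau_t-u_x=0,\qquad u_t+p_x=0,\qquad S_t=0,\qquad p=Ke^{S/c_v}\tau^{-\gamma}.
\end{equation}
The unknowns are the specific volume $\tau=1/\rho>0$, the velocity $u$ and the
entropy $S=S(x)$. The pressure is $p$, and $K>0$, $c_v>0$, $\gamma>1$ are
constants. Sound waves travel with speed $c=\sqrt{\gamma p/\tau}$, and the
strengths of forward and backward rarefaction are measured by
\begin{equation}\label{tilde}
\ta=u_x+\frac{p_x}{c},\qquad \tb=u_x-\frac{p_x}{c}.
\end{equation}

Strict hyperbolicity fails at the vacuum, so it matters for large data how fast
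the density can tend to zero. When two centered rarefaction waves interact, it can
decay like $1/t$; see \cite[\S82]{CF} and \cite{J}. For isentropic flow, a lower
bound of this order is due to Lin \cite{Lin} for rarefactive solutions, to Chen,
Pan and Zhu \cite{CPZ2} when $1<\gamma<3$, and to Chen \cite{C17} for all classical
solutions and all $\gamma>1$. For nonisentropic flow, the order
$(1+t)^{-4/(3-\gamma)}$ was obtained in \cite{CPZ} when $1<\gamma<3$, and the order
$(1+t)^{-1-\delta}$, for every $\delta>0$, in \cite{C17}. The optimal order was
reached in \cite{C18}, whose main theorem is the following.

\begin{theorem}[Chen \cite{C18}]\label{main}
Let $0<T\le\infty$, and let $(u,\tau,S)$ be a $C^1$ solution of \eqref{euler} on
$\R\times[0,T)$. Suppose that $u,\tau,\rho,S,S',\ta,\tb$ are bounded at $t=0$ and
that $S$ has finite total variation. Then there are positive constants $C_1,C_2$,
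independent of $T$, such that for $0\le t<T$
\begin{equation}\label{goal}
\inf_{x\in\R}\rho(x,t)>\frac{C_1}{1+t},\qquad
\sup_{x\in\R}\max\{\ta,\tb\}(x,t)\le C_2 .
\end{equation}
The constants depend only on $K,c_v,\gamma$, the initial bounds and the total
variation of $S$.
\end{theorem}

The statement in \cite{C18} does not list the total variation among these
quantities, but it enters the constants there as it does here, through the upper
bound on density of Chen, Young and Zhang \cite{CYZ}.

Our purpose is to give a simpler proof of Theorem \ref{main}. It rests on one
change of variable and has no parameters to adjust. The upper bound of \cite{CYZ}
is the only result that we quote, and we use it just as \cite{C18} does.
Remark \ref{rem} records a reservation about one step in its published proof, and
proves it directly when the total variation of $S$ is less than $2\pi\gamma c_v$.

Section 2 sets the new argument beside the earlier ones. Section 3 fixes the
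notation and states the quoted bound, and Section 4 contains the proofs.

\section{The idea of the proof}

Write $\partial_\pm=\partial_t\pm c\,\partial_x$. Since $2\tau_t=\ta+\tb$, an upper
bound on $\ta$ and $\tb$ allows $\tau$ to grow at most linearly. This reduction
comes from \cite{C17}, as does the plan of bounding $\ta$ and $\tb$ by an
invariant domain.

In the variables $m=e^{S/(2c_v)}$ and
$\eta=\frac{2\sqrt{K\gamma}}{\gamma-1}\tau^{-(\gamma-1)/2}$ of those papers,
$p_x/c=m\eta_x+\frac{\gamma-1}{\gamma}m_x\eta$, so \eqref{tilde} agrees with the
definition used there. The Riccati equations of \cite{C11}, which extend those of
Lax \cite{Lax}, can be arranged as
\begin{equation}\label{old}
\pp\ta=k_1(\ta+k_2)(\tb-\ta)+4k_1k_2\,\ta,\qquad
k_1=\frac{\gamma+1}{4\tau},\quad
k_2=\frac{\gamma-1}{\gamma(\gamma+1)}\,\eta\, m_x,
\end{equation}
with a similar equation for $\pn\tb$. The difficulty is the last term, which has
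no sign. In \cite{C17} it is dominated by passing to $\rho^\ve\ta$ and
$\rho^\ve\tb$, at the price of the loss $\delta$. In \cite{C18} it is dominated by
passing to $\ta+\lambda\eta$ and $\tb+\lambda\eta$, regrouping the resulting
equations, and choosing $\lambda$ and the size of the domain to satisfy several
inequalities.

Our observation is that this term can be removed exactly. Put
\begin{equation}\label{def}
a(x)=e^{S(x)/(\gamma c_v)},\qquad v=\frac{\tau}{a},\qquad
A=\pn v,\qquad B=\pp v .
\end{equation}
We shall see that $A=\ta/a$ and $B=\tb/a$, while $4k_1k_2$ is precisely
$\pp\log a$. The equations for $A$ and $B$ therefore factor:
\begin{equation}\label{ric}
\pp A=\frac{\gamma+1}{4v}\,(A+\theta)(B-A),\qquad
\pn B=\frac{\gamma+1}{4v}\,(B-\theta)(A-B),
\end{equation}
where
\begin{equation}\label{theta}
\theta=\frac{c\,v\,a'}{(\gamma+1)\,a}.
\end{equation}
The weight $a$ has a physical meaning. A gas expanding at spatially uniform
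pressure, $\tau=a(x)(1+Mt)$, $u=M\int_0^xa$, solves \eqref{euler}. In this flow
$\ta=\tb=Ma(x)$ varies with the entropy, whereas $A=B=M$.

By \eqref{ric}, the larger of $A$ and $B$ cannot increase along its characteristic
once it exceeds $|\theta|$. This gives an invariant domain.

\begin{theorem}\label{inv}
Consider a $C^1$ solution of \eqref{euler} on $\R\times[0,T)$ for which $c$ is
bounded and $|\theta|\le M$, where $M$ is a constant. If $\max\{A,B\}\le M$ at
$t=0$, then $\max\{A,B\}\le M$ on $\R\times[0,T)$.
\end{theorem}

For constant entropy, $\theta=0$ and we recover the invariant domain of
\cite{C17}. Measuring rarefaction by characteristic derivatives of the pressure,
of which $v$ is a function, goes back to \cite{C11}. Factored equations for such
derivatives are also familiar from the pressure-gradient system \cite{DZ}. We
derive \eqref{ric} directly below and do not use \eqref{old}.

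\section{Setup and the upper bound on density}

By \eqref{def}, $p=Kv^{-\gamma}$. Hence
\begin{equation}\label{imp}
(ac)^2=K\gamma\,a\,v^{-\gamma-1},\qquad p_x=-ac^2v_x,
\end{equation}
and \eqref{euler} becomes
\begin{equation}\label{sys}
a\,v_t=u_x,\qquad u_t=ac^2v_x .
\end{equation}
It follows from \eqref{tilde} that
\begin{equation}\label{rel}
\ta=aA,\qquad \tb=aB .
\end{equation}
In terms of the density,
\begin{equation}\label{ctheta}
c=\sqrt{K\gamma}\;a^{\frac\gamma2}\rho^{\frac{\gamma+1}2},\qquad
\theta=\frac{\sqrt{K\gamma}}{\gamma(\gamma+1)c_v}\;
a^{\frac{\gamma-2}2}\rho^{\frac{\gamma-1}2}S' .
\end{equation}
To control $c$ and $\theta$ we thus need only an upper bound on $\rho$.

\begin{proposition}[{\cite[Theorem 2.1]{CYZ}}]\label{upper}
Consider a $C^1$ solution of \eqref{euler} on $\R\times[0,T)$ such that $u$ and
$\rho$ are bounded at $t=0$ and $S$ has finite total variation. Then
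$\rho\le\bar\rho$ on $\R\times[0,T)$, where $\bar\rho$ depends only on
$K,c_v,\gamma$, the initial bounds on $u,\rho,S$ and the total variation of $S$.
\end{proposition}

As noted in \cite{C18}, the explicit constant printed in \cite{CYZ} is a bound for
$\eta$ rather than for $\rho$. This does not affect the statement above.

\section{Proof of Theorem \ref{main}}

\begin{lemma}\label{key}
For every $C^1$ solution of \eqref{euler} and for $0<t<T$, the function $A$ is
$C^1$ along forward characteristics, $B$ is $C^1$ along backward characteristics,
and \eqref{ric} holds.
\end{lemma}

\begin{proof}
Eliminating $u$ from \eqref{sys} gives $av_{tt}=(ac^2v_x)_x$. Therefore
\[
a\,\partial_\pm\partial_\mp v
=av_{tt}-ac^2v_{xx}\mp a(\partial_\pm c)\,v_x
=\big[(ac^2)_x\mp a\,\partial_\pm c\big]v_x
=\mp\,\partial_\mp(ac)\;v_x .
\]
Since $2cv_x=B-A$, this reads
\[
\pp A=-\tfrac12\,\pn\log(ac)\,(B-A),\qquad
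\pn B=-\tfrac12\,\pp\log(ac)\,(A-B).
\]
By \eqref{imp},
\[
-\tfrac12\,\partial_\mp\log(ac)
=\frac{\gamma+1}{4v}\,\partial_\mp v\pm\frac{ca'}{4a}
=\frac{\gamma+1}{4v}\,(\partial_\mp v\pm\theta),
\]
and \eqref{ric} follows. If $u$ and $v$ are $C^2$, this is the whole proof.

For a $C^1$ solution the same computation is valid in distributions, because second
derivatives of $v$ are multiplied only by $C^1$ functions. Thus $A_t+cA_x=g$ in
distributions, where $g$, the right side of the first equation in \eqref{ric}, is
continuous. Friedrichs' commutator argument \cite{F} turns this into an equation
along characteristics. With a standard mollifier $j_\ve$ on $\R^2$ and $z=(x,t)$,
\[
\big(\pp(j_\ve*A)-j_\ve*g\big)(z)
=\int\big(A(z')-A(z)\big)\,
\partial_{x'}\big[(c(z')-c(z))\,j_\ve(z-z')\big]\,dz' .
\]
The last factor is $O(\ve^{-2})$ and vanishes for $|z'-z|>\ve$, so the integral
tends to zero locally uniformly. Integrate along a forward characteristic and let
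$\ve\to0$ to conclude. The same applies to $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Since $|\theta|\le M$, equations \eqref{ric} give
\begin{equation}\label{sign}
\pp A\le0\ \text{ where } A\ge\max\{B,M\},\qquad
\pn B\le0\ \text{ where } B\ge\max\{A,M\}.
\end{equation}
Fix a point $(x_0,t_0)$, a constant $c_*>\sup c$ and $\ve>0$. On the compact
triangle
\[
\Omega=\{(x,t):\ 0\le t\le t_0,\ |x-x_0|\le c_*(t_0-t)\}
\]
the continuous function $\max\{A,B\}-\ve t$ attains its maximum at some point $P$.
By symmetry we may assume that $A(P)\ge B(P)$.

Suppose that $A(P)>M$. Then $P$ is not on the initial line. The forward
characteristic through $P$ lies in $\Omega$ at earlier times, and on that segment
$A-\ve t$ is largest at $P$. Hence $\pp A(P)\ge\ve$, contrary to \eqref{sign}.

So $A(P)\le M$, and consequently $\max\{A,B\}(x_0,t_0)\le M+\ve t_0$. Let
$\ve\to0$.
\end{proof}

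\begin{proof}[Proof of Theorem \ref{main}]
Since $S$ is bounded, so are $a$ and $1/a$. By Proposition \ref{upper} and
\eqref{ctheta}, $c$ and $\theta$ are bounded independently of $T$. By \eqref{rel},
$A$ and $B$ are bounded at $t=0$. Choose $M>0$ that bounds $|\theta|$ and these
initial values. Theorem \ref{inv} and \eqref{rel} give
\[
\ta,\ \tb\le C_2:=M\sup a .
\]
Then $\tau_t=\frac12(\ta+\tb)\le C_2$, so $\tau(x,t)\le\tau(x,0)+C_2t$. This
proves \eqref{goal} with $C_1=(1+C_2+\sup\tau(\cdot,0))^{-1}$.
\end{proof}

\begin{remark}[On the quoted bound]\label{rem}
The proof is complete, and this remark concerns only Proposition \ref{upper}. There
is one step in its proof in \cite{CYZ} that we have not been able to verify. Just
before Gronwall's inequality is applied, two integrations are interchanged, and the
measure $|m'/m|\,dx$ on one forward characteristic is replaced by the same measure
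on another. Theorem \ref{inv} does not depend on this step. Neither does Theorem
\ref{main} when $\int|S'|\,dx<2\pi\gamma c_v$, as we now show. For larger
variation, our proof and the one in \cite{C18} both rely on \cite{CYZ} as published.
(A threshold of the same kind occurs for the linear wave equation \cite{BIZ}.)

Let $\sigma=a'/(4a)$ and $h=m\eta=\frac{2}{\gamma-1}c\tau$. By \eqref{imp} and
\eqref{sys},
\[
\partial_\pm u=\pm ac\,\partial_\pm v,\qquad
\partial_\pm h=-ac\,\partial_\pm v\pm2c\sigma h,
\qquad\text{so}\qquad \partial_\pm(u\pm h)=2c\sigma h .
\]
Since $\int|\sigma|\,dx<\pi/2$, there is a primitive $\omega(x)$ of $|\sigma|$ with
values in a compact subinterval of $(0,\pi/2)$. We divide the weighted Riemann
variables $a^{-1/4}(u\pm h)$ of \cite{CYZ} by $\sin\omega$ and $\cos\omega$:
\[
F=\frac{u+h}{a^{1/4}\sin\omega},\qquad G=\frac{u-h}{a^{1/4}\cos\omega}.
\]
Then
\[
\pp F=-c\,(|\sigma|F+\sigma G)\cot\omega,\qquad
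\pn G=-c\,(|\sigma|G-\sigma F)\tan\omega .
\]
Thus $F^2,G^2$ satisfy \eqref{sign} in place of $A,B$, for any $M$. Take for $M$
their supremum at $t=0$. The inequalities $F^2,G^2\le M$ bound $h$, hence $\rho$,
and give $c\le c'$ for a constant $c'$ determined by the data. Form $\Omega$ with
$c_*=c'+1$. As long as $c<c_*$ on $\Omega\cap\{t\le t'\}$, the proof of Theorem
\ref{inv} applies on this set and gives $F^2,G^2\le M$, hence $c\le c'$. By
continuity $c$ never reaches $c_*$ in $\Omega$. So $F^2,G^2\le M$ at the arbitrary
point $(x_0,t_0)$, which proves Proposition \ref{upper} in this case.
\end{remark}

\end{document}
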